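# Optimal Inputs and Exact Capacity of the Noncoherent MIMO Block Rayleigh Fading Channel with Long Coherence Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noncoherent block Rayleigh fading channel with $M$ transmit antennas, $N$ receive antennas and coherence length $T$ is studied under an average power constraint. Two problems are addressed. The first is the form of the capacity-achieving input. For every $T$ above a number depending only on $M$ and $N$, and at every signal-to-noise ratio (SNR), capacity is achieved exactly by a mixture of at most $M+1$ unitary space-time modulations, one for each rank $0,\dots,M$. The optimal singular values are therefore discrete, and capacity is the value of an optimization in $2M-1$ real variables. The second problem is to decide when a single full-rank unitary modulation is exactly optimal. An explicit sufficient condition is given. It yields, for example, the capacity for $M=2$, $N=4$, $T=100$ at every SNR above 11.8 dB. For long blocks, the SNR at which this input becomes optimal is shown to be asymptotic to $M\sqrt{(M+N-1)\log T/(N(M+N)T)}$.

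## I. Introduction

This paper concerns the capacity of a multiple-antenna link over block Rayleigh fading when neither terminal knows the fading. Since the model charges for whatever the receiver learns about the channel, its capacity is the benchmark for both pilot-based and pilot-free schemes. To the author's knowledge, with two or more transmit antennas and $T\ge2$, the optimal input has not previously been identified at any fixed positive SNR.

Marzetta and Hochwald [2] showed that an optimal input is an isotropic isometry times an independent diagonal matrix. This leaves the joint law of the $M$ singular values unknown. Making them equal and deterministic gives unitary space-time modulation (USTM) [3], whose output density was found in closed form by Hassibi and Marzetta [4].

Later progress has mostly been asymptotic. Zheng and Tse [5] proved that the gap between USTM and capacity vanishes at high SNR if $M\le N$ and $T\ge M+N$. Yang, Durisi and Riegler [6] showed that it does not vanish if $2M\le T<M+N$. At low SNR, Verdú [7] characterized the first-order optimal inputs. Zheng, Tse and Médard [8] and Ray, Médard and Zheng [9] found that the expansion of capacity changes character when $T$ is roughly $\mathrm{SNR}^{-2}$. Srinivasan and Varanasi [1] optimized the low SNR expansion over peak-limited constellations of at most $T+1$ points, and obtained an on-off rank-one scheme called STORM.

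Two gaps are pointed out in [1]. The optimal MIMO input is expected, but not known, to be discrete, and the capacity at general SNR is unavailable. For one antenna at each end, the optimal amplitude takes finitely many values. This is due to Abou-Faycal, Trott and Shamai [10] for $T=1$; see Chowdhury and Goldsmith [11] for general $T$. The standard argument uses the fact that the zeros of an analytic function of one variable are isolated. With several singular values the zero set may contain curves, so the argument does not give finiteness. Partial results for vector channels appear in [12] and [13].

Both gaps are closed here for long blocks, under the average power constraint alone. Theorem 1 determines the form of the optimal input at all SNRs simultaneously. Theorem 2 gives an explicit condition, met at moderate $T$ and SNR, under which USTM is exactly optimal. Theorem 3 locates the SNR at which this begins. The proofs use the Kuhn–Tucker condition as in [10], but replace analytic continuation by a curvature bound of Cramér–Rao type. Theorem 2 uses the duality bound on mutual information, as in [6] and [14].

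The following notation is used. Logarithms are natural. $A^*$ is the conjugate transpose, $\|A\|$ and $\|A\|_F$ are the operator and Frobenius norms, and $\preceq$ is the semidefinite order. The vector $\mathbf 1_m\in\mathbb R^M$ consists of $m$ ones followed by zeros. The letters $c$ and $C$ denote positive constants that depend only on $M$ and $N$, never on $T$ or the SNR, and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

## II. System Model

In each block the input $X\in\mathbb C^{T\times M}$ produces the output
$$Y=XH+W\in\mathbb C^{T\times N}.$$
The matrices $H$ and $W$ have independent $\mathcal{CN}(0,1)$ entries and are unknown to both terminals. Throughout, $n=T-M-N\ge0$. The capacity at SNR $P>0$ is
$$\mathsf C(P)=\tfrac1T\sup\{I(X;Y):\ \mathrm E\operatorname{tr}XX^*\le TP\}.$$

Let $q=(q_1,\dots,q_M)$ be the eigenvalues of $X^*X$, and put $\sigma_i=1+q_i$. An input is *isotropic* if $X=\Phi\,\mathrm{diag}(\sqrt{q_i})$, where $\Phi$ is a Haar $T\times M$ isometry independent of $q$. USTM$(m,a)$ is the isotropic input with $q=a\mathbf 1_m$.

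Given $q$, the matrix $S=Y^*Y$ is distributed as
$$S=S_0+\sum_{j=1}^M\sigma_jg_jg_j^*.\tag{1}$$
Here the $g_j$ are $\mathcal{CN}(0,I_N)$, $S_0$ is a complex Wishart matrix with $T-M$ degrees of freedom, and all are independent.

We use the following known fact [15].

**(H)** If $j+k\le T$, a $j\times k$ corner $U$ of a Haar $T\times T$ unitary matrix has density proportional to $\det(I-U^*U)^{T-j-k}$ on $\{\|U\|<1\}$. For fixed $j$ and $k$, the normalizing factor is of order $T^{jk}$.

Consider the isotropic input with a fixed spectrum $q'$. Its output density, divided by $p(Y|0)$, equals
$$L_{q'}(S)=\prod_j(\sigma_j')^{-N}\ \mathrm E_U\,e^{\operatorname{tr}ZS},\qquad Z=U^*\mathrm{diag}(q'_j/\sigma'_j)\,U,\tag{2}$$
where $U$ is an $M\times N$ corner. Note that $0\preceq Z\preceq U^*U\preceq I$.

The optimality condition is standard, and a proof is included in Appendix A.

**Lemma 1.** *An isotropic optimal input exists. All optimal inputs have power exactly $P$ and the same output density $p_*$. There is a number $\gamma$ with $0<\gamma\le N\log(1+P)/P$ such that, for all $X$,*
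$$J(q):=D\big(p(\cdot|X)\,\|\,p_*\big)-\gamma\sum_iq_i\ \le\ T(\mathsf C(P)-\gamma P).$$
*Equality holds almost surely under every optimal input.*

Let $\mu$ be the law of $q$ under any isotropic optimal input. Put
$$\psi(S)=\log\int L_{q'}(S)\,\mu(dq'),\qquad \Psi(q)=\mathrm E\,\psi(S),\qquad \epsilon=N-\gamma,$$
with $S$ as in (1). Then
$$J(q)=\epsilon\sum_iq_i-N\sum_i\log\sigma_i-\Psi(q).\tag{3}$$

## III. Maximizing the Mutual Information at General SNR

**Theorem 1.** *For all $M$ and $N$ there are constants $T_0$ and $K$ with the following property. For every $T\ge T_0$ and every $P>0$, there are energies $a_1,\dots,a_M>0$ and probabilities $p_0,\dots,p_M$ such that, with $a_0=0$:*

1. *Using USTM$(m,a_m)$ with probability $p_m$ achieves $\mathsf C(P)$.*
2. *Under every optimal input, $XX^*$ is almost surely $a_m$ times an orthogonal projector of rank $m$, for some $m$.*
3. *If $P\le T^{-K-1}$, exactly the ranks $0$ and $1$ occur.*

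*Consequently, with $S_m$ denoting (1) at $q=a_m\mathbf 1_m$,*
$$\mathsf C(P)=NP-\frac1T\min\sum_{m=0}^Mp_m\Big[mN\log(1+a_m)+\mathrm E\log\sum_{k=0}^Mp_kL_{a_k\mathbf 1_k}(S_m)\Big],$$
*where the minimum is over probabilities and energies with $\sum_m mp_ma_m=TP$.*

The proof occupies Section III-B.

### A. Remarks

1. The optimal transmitter never gives unequal energies to its active directions. It chooses how many directions to use, and that number determines their common energy.

2. Discreteness holds for the singular values but cannot hold for $X$ itself. The density $p_*$ is unitarily invariant. A finite Gaussian mixture determines its component covariances, so it is invariant only if they are all scalar. Since $M<T$, this would force $X=0$. Hence no finite constellation is optimal.

3. STORM was derived in [1] from a second-order expansion under a peak constraint. Part 3 shows that on-off rank-one signaling, with an isotropic direction, is exactly optimal at low SNR without that constraint.

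4. The $T_0$ produced by the proof is very large, since several steps need $\log T$ to exceed a constant. Explicit parameter values are treated in Section IV-A.

### B. Proof of Theorem 1

In this subsection $T$ is large in terms of $M$ and $N$. A *maximizer* is a global maximizer of the symmetric function $J$ on $[0,\infty)^M$, listed in decreasing order. By Lemma 1, every optimal input is carried by the maximizers. It suffices to show that each maximizer has the form $a\mathbf 1_m$, with at most one for each $m$, and to identify them at low SNR.

Subscripts on $\Psi$ denote partial derivatives. At a maximizer with $q_i>0$,
$$\Psi_i+N/\sigma_i=\epsilon.\tag{4}$$

Let $\langle\cdot\rangle$ denote the average over $(q',U)$ after tilting their law by $\prod_j(\sigma_j')^{-N}e^{\operatorname{tr}ZS}$. The function $\psi$ is convex, nondecreasing and unitarily invariant. Its gradient is $\hat Z=\langle Z\rangle$. Its second derivative in direction $A$ is the variance of $\operatorname{tr}AZ$ under $\langle\cdot\rangle$. If $S$ has eigenvalues $s_1\ge\dots\ge s_N$, then $\hat Z$ has the same eigenvectors, with eigenvalues $1\ge z_1\ge\dots\ge z_N\ge0$. Write
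$$x=(s_1-T)_+,\qquad \omega(t)=\frac t{T+t},\qquad \chi(t)=t\,\omega(t).$$

The next two lemmas are proved in Appendices B and C.

**Lemma 2.** *For $S\succeq0$ and Hermitian $A$,*
$$z_1\le C\omega(x+\sqrt T),\qquad I-\hat Z\succeq n(S+TI)^{-1},\qquad \operatorname{Var}(\operatorname{tr}AZ)\ge\frac{cT}{T+x^2}(\operatorname{tr}A\hat Z)^2.$$

**Lemma 3.** *For $S\succeq0$, $\log L_{q'}(S)\le C\log T+C\chi(x)$. If $\sigma_1'\ge8\sqrt T$ and $x\ge\sqrt T$, then also $\log L_{q'}(S)\ge\chi(x)/8-MN\log\sigma_1'$.*

The first step is to show that an active direction must carry a large energy.

**Lemma 4.** *For every $q$, $\Psi_i\le C(\max_j\sigma_j+\sqrt T)/T$. At a maximizer with $q_i>0$,*
$$\sigma_i\ge cT^{1/4},\qquad \epsilon\sigma_i=\sigma_i\Psi_i+N\ge N\log\sigma_i,\qquad \sigma_1\sigma_i\ge cT\log T.$$

*Proof.* The first claim follows from $\Psi_i=\mathrm E\,g_i^*\hat Zg_i$, Lemma 2 and $\mathrm E\|S_0-TI\|^2\le CT$.

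The density of $S_0$ is proportional to $(\det S_0)^ne^{-\operatorname{tr}S_0}$. Integrating by parts in $S_0$ in the direction $g_ig_i^*$ gives
$$\Psi_{ii}=\mathrm E\big[g_i^*\hat Zg_i\,(|g_i|^2-n\,g_i^*S_0^{-1}g_i)\big]\le C/\sqrt T.$$
For the inequality, note that given $g_i$, the variable $V=|g_i|^2/(g_i^*S_0^{-1}g_i)$ is Gamma$(n+1)$, and $\mathrm E(1-n/V)^2=1/(n-1)$.

Let $q^0$ be $q$ with $q_i$ set to zero. From $J(q)\ge J(q^0)$ and (4),
$$N(\log\sigma_i-q_i/\sigma_i)\le q_i\Psi_i-\big(\Psi(q)-\Psi(q^0)\big).$$
The left side is at least $Nq_i^2/(2\sigma_i^2)$, and the right side is at most $Cq_i^2/\sqrt T$. Hence $\sigma_i\ge cT^{1/4}$. The right side is also at most $\sigma_i\Psi_i$, which gives the second inequality. It follows that
$$c\log T\le\sigma_i\Psi_i\le C\sigma_i(\sigma_1+\sqrt T)/T.$$
Taking $i=1$ gives $\sigma_1\ge c\sqrt{T\log T}$, and the third inequality follows. ∎

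Put $\ell=-\log\mu(q\ne0)$ and $\mathcal L=\log T+\ell+\log(1+P)$.

**Lemma 5.** *There is a constant $C_1$ such that $\chi(x)\ge C_1\mathcal L$ implies $z_1\ge c\,\omega(x)$.*

*Proof.* By Markov's inequality, $\mu$ gives mass at least $e^{-\ell}/2$ to nonzero $q'$ with $q_1'\le2TPe^\ell$. Lemmas 3 and 4 then give $\psi(S)\ge\chi(x)/8-C\mathcal L$. Let $S'$ be $S$ with its eigenvalues clipped at $T$. Lemma 3 gives $\psi(S')\le C\log T$. Convexity gives $\psi(S)-\psi(S')\le Nz_1x$, and the claim follows for large $C_1$. ∎

Suppose $\sigma_1\ge\sqrt T$ and $\sigma_j\le2\sigma_1$ for all $j$. Let $\mathcal A$ be the event that $\|S_0-TI\|\le C\sqrt T$ and $|g_j|\le1$ for $j\ge2$. It is independent of $g_1$ and has probability at least $c$. On $\mathcal A$ we have $\|S-TI-\sigma_1g_1g_1^*\|\le C_2\sigma_1$. Evaluating $S$ at $g_1/|g_1|$ and at its top eigenvector gives
$$\big|s_1-T-\sigma_1|g_1|^2\big|\le C_2\sigma_1,\qquad g_1^*\hat Zg_1\ge z_1(|g_1|^2-2C_2).\tag{5}$$

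**Lemma 6.** *Fix $c_0>0$. Suppose $\chi(\sigma_1)\ge c_0\mathcal L$, and that $\sigma_j\le2\sigma_1$ and $|v_j|\le|v_1|$ for all $j$. Then, with constants depending also on $c_0$,*
$$\sum_{i,j}v_iv_j\Psi_{ij}(q)\ge\frac{cTv_1^2}{(T+\sigma_1)^2},\qquad\Psi_1(q)\ge c\,\omega(\sigma_1).$$

*Proof.* Choose a constant $k$ with $k-2C_2\ge M$ and $(k-C_2)c_0\ge C_1$. Restrict to the event $\mathcal A\cap\{k\le|g_1|^2\le2k\}$. There (5) gives $x\asymp\sigma_1$ and $\chi(x)\ge C_1\mathcal L$, so $z_1\ge c\,\omega(\sigma_1)$. Also $g_1^*\hat Zg_1\ge Mz_1$, which proves the second bound.

For $A=\sum_jv_jg_jg_j^*$, the same inequality and $|g_j|\le1$ give $|\operatorname{tr}A\hat Z|\ge|v_1|z_1$. The quadratic form in the lemma equals $\mathrm E\operatorname{Var}(\operatorname{tr}AZ)$, so Lemma 2 proves the first bound. ∎

The last lemma controls high SNR and is proved in Appendix D. Let $r=\min(M,N)$.

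**Lemma 7.** *There is a constant $\gamma_0>0$ such that, if $\gamma\le\gamma_0$, every maximizer satisfies $q_r>T$ and $\sigma_1\asymp\sigma_r\asymp T/\gamma\asymp TP$. In that case, for all $S\succeq0$,*
$$\operatorname{tr}S(I-\hat Z)\le CT+\frac{C\gamma}T\operatorname{tr}S+2\sum_{k>r}s_k.\tag{6}$$

If instead $\gamma>\gamma_0$, Lemma 1 gives $P\le C$.

The proof now splits according to how rarely the input is nonzero. The large constant $K$ is chosen in Case 1, where $c$ and $C$ do not depend on it.

***Case 1: $\ell\ge K\log T$.***

Zero is a maximizer. Lemma 7 therefore gives $\gamma>\gamma_0$, so $\mathcal L\le C\ell$. From $J(t\mathbf 1_1)\le J(0)$ and the convexity of $\Psi$,
$$\epsilon\le\frac{N\log(1+t)}t+\Psi_1(t\mathbf 1_1)\qquad(t>0).\tag{7}$$
Define $y$ by $\chi(y)=\ell$. Then $\sqrt{T\ell}\le y\le\sqrt{T\ell}+\ell$, so $\log(1+y)\le2\ell/K$ for large $T$.

*Step 1: every maximizer is small compared with $y$.* Suppose $x\le c_2y$ for a small constant $c_2$. Lemma 3 then gives $L_{q'}(S)\le e^{\ell/4}$ for all $q'$. The tilted probability of $q'\ne0$, and hence $z_1$, is at most $e^{-\ell/2}$. Using Lemma 2 when $x>c_2y$, we obtain for all $S\succeq0$
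$$z_1\le e^{-\ell/2}+C\omega(y)\,x/y.$$
Take $t=y/\sqrt K$ in (7). Since $t\ge\sqrt T$ and $\ell/y=\omega(y)$, this gives $\epsilon\le C\omega(y)/\sqrt K$.

Let $q$ be a nonzero maximizer. By Lemma 5, $z_1\ge c\,\omega(y)$ when $x\ge Cy$. Apply (5) on the event $\mathcal A\cap\{|g_1|^2\ge2C_2+1+Cy/\sigma_1\}$. It yields
$$\epsilon\ge\Psi_1(q)\ge c\,\omega(y)e^{-Cy/\sigma_1}.$$
Comparing the two bounds on $\epsilon$ shows that, for large $K$,
$$(10N+M)\sigma_1\le u_0:=c_2y/2.\tag{8}$$

Let $\tilde S$ be Wishart with $T-1$ degrees of freedom and let $w$ be a unit vector. Put $f(u)=\mathrm E\,\psi(\tilde S+uww^*)$. This function is convex, with $0\le f'\le1$, and
$$\Psi(t\mathbf 1_1)=\mathrm Ef((1+t)\Gamma),\qquad\Gamma\sim\mathrm{Gamma}(N).$$
Bernstein's inequality for the entries of $\tilde S$ gives $\Pr(\|\tilde S\|>T+u_0)\le Ce^{-c\ell}$. Hence, for large $K$,
$$f'(u)\le e^{-\ell/2}+Ce^{-c\ell}\le y^{-4}\qquad(u\le u_0).\tag{9}$$

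*Step 2: nonzero maximizers have rank one.* Suppose $q_2>0$. Sums below run over $i\ge2$ with $q_i>0$. Put $\tau=\sum q_i$ and $\rho_i=\sigma_i/\sigma_1$.

Write $\sqrt{\sigma_i}g_i=w_i+\sqrt{q_i}h_i$ with independent standard complex Gaussian vectors. Jensen's inequality over the $h_i$, followed by monotonicity, gives
$$\Psi(q)\ge\mathrm E\,\psi(\tilde S+\sigma_1g_1g_1^*+\tau I)\ge\mathrm Ef(\sigma_1\Gamma+\tau).$$
We also have $J(q)=J(0)\ge J(q_j\mathbf 1_1)$ for every $j$, and $\Psi(0)\ge f(0)$. By (3),
$$\Delta:=\mathrm Ef(\sigma_1\Gamma+\tau)-\mathrm Ef(\sigma_1\Gamma)\le\sum\big(\mathrm Ef(\sigma_i\Gamma)-f(0)\big).$$
With $Q(v)=\Pr(\Gamma>v)$, this reads
$$\Delta=\int_0^\infty f'(u)\Big[Q\Big(\frac{u-\tau}{\sigma_1}\Big)-Q\Big(\frac u{\sigma_1}\Big)\Big]du\le\int_0^\infty f'(u)\sum Q\Big(\frac u{\sigma_i}\Big)du.\tag{10}$$

The hazard rate of $\Gamma$ at $v$ is at least $1-(N-1)/v$, which exceeds $0.9$ for $v\ge10N$. Also $q_i\ge0.9\sigma_i$ by Lemma 4. So for $u\ge u_0$, by (8), the bracket in (10) is at least
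$$\big(e^{0.81\sum\rho_i}-1\big)Q(u/\sigma_1)\ge1.1\sum\rho_i^2\,Q(u/\sigma_1).$$
In the same range,
$$Q(u/\sigma_i)\le e^{-2(1/\rho_i-1)}Q(u/\sigma_1)\le\rho_i^2\,Q(u/\sigma_1).$$
Using (9) for $u<u_0$, we get $\Delta\le\Delta/1.1+My^{-3}$. By convexity, $\mathrm Ef'(\sigma_1\Gamma)\le\Delta/\tau\le Cy^{-3}$.

Now set $1+t=3\sigma_1/2$. A change of variable and the Cauchy–Schwarz inequality give
$$\Psi_1(t\mathbf 1_1)\le\mathrm E\big[\Gamma e^{\Gamma/3}f'(\sigma_1\Gamma)\big]\le Cy^{-3/2}.$$
Since $t\le y$, it follows that $\Psi(t\mathbf 1_1)-\Psi(0)\le1$. But $\epsilon\sigma_1\ge N\log\sigma_1$ by Lemma 4, so
$$J(t\mathbf 1_1)-J(0)\ge\tfrac N2\log\sigma_1-C>0.$$
This is a contradiction.

*Step 3: the nonzero maximizer is unique.* Suppose $t\mathbf 1_1$ lies between two nonzero maximizers, and let $\sigma=1+t$. Integrate by parts, and use (8) and (9) where $\Gamma\le N+2$. This gives
$$\sigma^2\Psi_{11}=\sigma\,\mathrm E\big[\Gamma(\Gamma-N-1)f'(\sigma\Gamma)\big]\ge\sigma\Psi_1-1.$$
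The quantity $\sigma\Psi_1$ increases with $t$. By Lemma 4 it is at least $c\log T$ at the smaller maximizer. Thus $\sigma^2\Psi_{11}>N$, and $J$ is strictly concave between two maximizers, which is impossible.

Finally, $e^{-\ell}\le TP$, because nonzero maximizers have $q_1\ge1$. So $P\le T^{-K-1}$ places us in Case 1, which proves part 3.

***Case 2: $\ell<K\log T$.***

By Lemmas 4 and 7, every nonzero maximizer $q$ has $\chi(\sigma_1)\ge c\mathcal L$. Lemma 6 is therefore available.

*Step 1: if $\gamma>\gamma_0$, then $\sigma_1\le CT$.* Here $P\le C$ and $\mathcal L\le C\log T$. Suppose $t_0=T/q_1<1$. Lemma 6 with $v=q$ gives $\frac{d^2}{dt^2}J(tq)\le-cT/t^2$ on $[t_0,1]$. The first derivative vanishes at $t=1$, so
$$J(q)-J(t_0q)\ge cT(\log(1/t_0)-1).$$
On the other hand, $J(q)\le T\mathsf C(P)\le CT$. Also $J(t_0q)\ge-\gamma MT$, because divergence is nonnegative. Hence $t_0\ge c$.

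*Step 2: averaging two eigenvalues.* Suppose $d=q_1-q_i>0$. Let $\bar q$ be $q$ with these two entries replaced by their mean. Along the segment from $\bar q$ to $q$, apply Lemma 6 with $v_1=1$, $v_i=-1$ and other entries zero. The second derivative of $\Psi$ is at least $\kappa=cT/(T+\sigma_1)^2$. The first derivative vanishes at $\bar q$ by symmetry. Therefore
$$\Psi_1(q)-\Psi_i(q)\ge\kappa d/2,\qquad\Psi(q)-\Psi(\bar q)\ge\kappa d^2/8.\tag{11}$$
Since $J(q)\ge J(\bar q)$, the second inequality gives $\kappa d^2/8\le N\log\sigma_1$. If $\sigma_i\le\sigma_1/2$, this says $T\omega(\sigma_1)^2\le C\log\sigma_1$. Thus
$$\sigma_M\le\sigma_1/2\quad\Longrightarrow\quad\sigma_1\le C\sqrt{T\log T}\ \ \text{ or }\ \ \sigma_1\ge e^{cT}.\tag{12}$$

*Step 3: the nonzero eigenvalues are equal.* Suppose $0<q_i<q_1$. By (4), $\Psi_1-\Psi_i=Nd/(\sigma_1\sigma_i)$. Lemma 4 and (11) give
$$cT\log T\le\sigma_1\sigma_i\le C(T+\sigma_1)^2/T.$$
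So $\sigma_1\ge T$ and $\rho:=\sigma_i/\sigma_1\le C/T$. By (12), $\sigma_1\ge e^{cT}$, and Step 1 gives $\gamma\le\gamma_0$. Lemma 7 now forces $i>r$. If $M\le N$, this is already a contradiction.

Let $M>N$, and let $S(t)$ be (1) with $q_i$ replaced by $t\in[0,q_i]$. By (6), at $S(t)$ we have
$$I-\hat Z\preceq\Xi\,S(t)^{-1},\qquad\Xi=CT+C\operatorname{tr}S(q_i)/\sigma_1,$$
and $\mathrm E\,\Xi^2\le CT^2$. Since $\partial J/\partial q_i=\mathrm E\,g_i^*(I-\hat Z)g_i-\gamma-N/\sigma_i$, the inequality $J(q)\ge J(q^0)$ yields
$$N\log\sigma_i\le\mathrm E\Big[\Xi\int_0^{q_i}g_i^*S(t)^{-1}g_i\,dt\Big]=\mathrm E\big[\Xi\log(1+q_i\,g_i^*S(0)^{-1}g_i)\big].$$
By Lemma 7, $S(0)\succeq c\sigma_1\sum_{j\le N}g_jg_j^*$. The logarithm is therefore at most $C(\rho\zeta)^{1/4}$, where $\zeta=g_i^*(\sum_{j\le N}g_jg_j^*)^{-1}g_i$.

The variable $\zeta$ is $|g_i|^2$ divided by an independent unit exponential, so $\mathrm E\zeta^{1/2}<\infty$. Cauchy–Schwarz gives
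$$\log\sigma_i\le CT\rho^{1/4}.$$
As $\rho\le C/T$, we get $\log\sigma_i\le CT^{3/4}$, and hence $\rho\le e^{-cT/2}$. Substituting this back gives $\log\sigma_i<1$, contrary to Lemma 4.

*Step 4: each rank has one energy.* Between two maximizers on the ray $a\mathbf 1_m$ with $a>0$, Lemma 6 gives
$$\frac{d^2}{da^2}J(a\mathbf 1_m)\le\frac{MN-cT\omega(1+a)^2}{(1+a)^2}.$$
This is negative because $1+a\ge c\sqrt{T\log T}$. So two such maximizers cannot exist.

Parts 1 and 2 follow. The capacity formula is the mutual information of the mixture, written using (2). ∎

## IV. The Single Mass Point Case

In this section USTM means USTM$(M,a)$ with $a=TP/M$. Put $\alpha=1+a$ and $b=a/\alpha$. Whenever this input is optimal,
$$\mathsf C(P)=NP-\frac1T\,\mathrm E_S\log\mathrm E_U\,e^{b\operatorname{tr}(U^*US)},\qquad S=S_0+\alpha\sum_{j=1}^Mg_jg_j^*.\tag{13}$$
The inner average is evaluated in closed form in [4].

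### A. Achieving capacity with unitary modulation

Let $\Pi$ be the projector onto the column space of $X$ under USTM. Let
$$\delta=\mathrm E\,\|\Pi-\mathrm E[\Pi|Y]\|_F^2$$
be the least mean squared error in estimating it. Put $\phi(u)=\log u-1+1/u$.

**Theorem 2.** *Suppose $u>1$ satisfies*
$$1/u\ge\delta+1/\alpha\qquad\text{and}\qquad T\phi(u)\ge(M+N)\,\phi(\alpha).\tag{14}$$
*Then USTM achieves capacity, and (13) holds. If $M<N$, the first condition is met by*
$$u=\alpha\Big/\Big(1+\frac{2M(T+N\sqrt T)}{N-M}\Big).\tag{15}$$
*For all $M\le N$ and $T>M+N$, USTM achieves capacity at every sufficiently large $P$.*

*Proof.* The output density of USTM is
$$p(Y)\propto e^{-\|Y\|_F^2/\alpha}\int e^{-b\,\mathrm{dist}(Y,\mathcal V)^2}d\mathcal V.$$
Here $\mathcal V$ is a uniform $M$-dimensional subspace with orthonormal basis $V$, and $\mathrm{dist}(Y,\mathcal V)=\min_B\|Y-VB\|_F$. Write $D(q)=D(p(\cdot|X)\|p)$.

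Let $Y_0$ be the output for $X=\sqrt a\,[I_M;0]$. For a given $q$, put $d_i=\sigma_i/\alpha-1\ge-b$. Let $\Lambda$ be the diagonal $T\times T$ matrix with entries $1+d_1,\dots,1+d_M,1,\dots,1$. Then $\Lambda^{1/2}Y_0$ is the output for an input with spectrum $q$.

In the integral for $p(\Lambda^{1/2}Y_0)$, substitute $\mathcal V\to\Lambda^{1/2}\mathcal V$. On the tangent space $\mathrm{Hom}(\mathcal V,\mathbb C^T/\mathcal V)$, this map has Jacobian
$$\det(V^*\Lambda V)^{-(T-M)}\Big(\frac{\det\Lambda}{\det V^*\Lambda V}\Big)^M=\frac{(\det\Lambda)^M}{\det(V^*\Lambda V)^T}.$$
Moreover,
$$\mathrm{dist}(\Lambda^{1/2}Y_0,\Lambda^{1/2}\mathcal V)^2\le\|\Lambda^{1/2}(I-VV^*)Y_0\|_F^2.$$
The right side is linear in $\Lambda$, and equality holds at $\Lambda=I$.

Apply Jensen's inequality with $\mathcal V$ drawn from its posterior given $Y_0$, and average over $Y_0$. The conditional entropy of the output changes by $N\log\det\Lambda$, so
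$$D(q)-D(a\mathbf 1_M)\le(\text{linear in }d)-(M+N)\log\det\Lambda+T\,\mathrm E\log\det(V^*\Lambda V).$$
Let $F(t)=t-\log(1+t)$, and let $V_1$ be the top $M\times M$ block of $V$. Collect all linear terms. By symmetry among the first $M$ rows, they equal $\gamma'(\sum q_i-TP)$ for some $\gamma'$ independent of $q$. Thus
$$D(q)-D(a\mathbf 1_M)\le\gamma'\Big(\sum_iq_i-TP\Big)+(M+N)\sum_iF(d_i)-T\,\mathrm E\operatorname{tr}F\big(V_1^*\mathrm{diag}(d)V_1\big).\tag{16}$$

Let $\nu$ be the least eigenvalue of $V_1V_1^*$, and let $\bar\nu=\mathrm E\nu$. By Ostrowski's theorem [17, Thm. 4.5.9], the eigenvalues of $V_1^*\mathrm{diag}(d)V_1$ are $t_id_i$ with $t_i\in[\nu,1]$. The function $F$ is convex with its minimum at zero. So the expectation in (16) is at least $\sum_iF(\bar\nu d_i)$.

Next, $F(\bar\nu d)=d^2\int_0^{\bar\nu}t(1+td)^{-1}dt$. For $d'>d$, the ratio $(1+td)/(1+td')$ decreases in $t$. Hence $F(\bar\nu d)/F(d)$ is nondecreasing in $d$, and its least value on $d\ge-b$ occurs at $d=-b$.

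The projectors $\Pi$ and $VV^*$ are independent and identically distributed given the output. Therefore
$$1-\bar\nu\le\mathrm E\,(M-\operatorname{tr}V_1V_1^*)=\tfrac12\mathrm E\|\Pi-VV^*\|_F^2=\delta.$$
So $1-b\bar\nu\le1/u$, and (14) gives
$$TF(-b\bar\nu)\ge T\phi(u)\ge(M+N)\phi(\alpha)=(M+N)F(-b).$$

The last two terms of (16) thus have a nonpositive sum for every $q$. Since $D\ge0$, letting $q$ grow shows that $\gamma'\ge0$. Every feasible input then satisfies
$$I(X;Y)\le\mathrm E\,D(q)\le D(a\mathbf 1_M),$$
and the right side is the mutual information of USTM.

It remains to bound $\delta$ for $M\le N$. Estimate $\Pi$ by the projector onto the top $M$ left singular vectors of $Y$. Let $v_k$ be the right singular vectors, and let $\lambda_1\ge\dots\ge\lambda_M$ be the nonzero eigenvalues of $\sum_jg_jg_j^*$. Since $s_k\ge\alpha\lambda_k$,
$$\delta\le2\,\mathrm E\sum_{k\le M}\frac{v_k^*S_0v_k}{s_k}\le2\,\mathrm E\sum_{k\le M}\min\Big(1,\frac{\|S_0\|}{\alpha\lambda_k}\Big).$$
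Each entry of $S_0$ has variance $T-M$, so $\mathrm E\|S_0\|\le T+N\sqrt T$.

For $M<N$ we have $\mathrm E\sum_k1/\lambda_k=M/(N-M)$ [18], which gives (15). For $M=N$, $\lambda_M$ is exponential with mean $1/M$ [18], which gives $\delta=O(\alpha^{-1}\log\alpha)$ at fixed $T$. In both cases $u$ can be chosen so that $\phi(u)/\phi(\alpha)\to1$ as $P\to\infty$. This proves the last assertion. ∎

### B. Locating the SNR threshold

**Theorem 3.** *Let*
$$P_T=M\sqrt{\frac{M+N-1}{N(M+N)}\cdot\frac{\log T}T}.$$
*Fix $\vartheta\in(0,1)$. For all sufficiently large $T$:*

1. *USTM does not achieve capacity if $P\le(1-\vartheta)P_T$.*
2. *USTM achieves capacity if $P\ge(1+\vartheta)P_T$, provided that either $M\le N$ or $P\le e^{cT}$.*

*Proof.* For part 1, suppose USTM is optimal and take $\mu$ to be its spectral law, so that $\ell=0$. For part 2, take any optimal $\mu$, and note that Case 1 would imply $TP\le e^{-\ell}y\le1$. In both parts we are therefore in Case 2.

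Put $\eta=\sqrt{\log T/T}$. By (4) and Lemmas 4 and 6, every nonzero maximizer satisfies
$$c\,\omega(\sigma_1)\le\epsilon\le C\sigma_1/T.\tag{17}$$
If zero is a maximizer, then (7) holds, and the choice $t=T\eta$ gives $\epsilon\le C\eta$.

First suppose $\epsilon\ge K'\eta$ for a large constant $K'$. Then every maximizer is nonzero and has $\sigma_1\ge cK'T\eta$. In particular $P\ge P_T$, as part 1 requires. By (12), every maximizer has rank $M$ unless $\sigma_1\ge e^{cT}$. In that event $\gamma\le\gamma_0$ by Step 1 of Case 2. Lemma 7 then gives rank $M$ if $M\le N$. If $M>N$, it gives $TP\asymp\sigma_1$, which is excluded by taking the constant $c$ in the theorem small enough. So part 2 holds as well.

Now suppose $\epsilon<K'\eta$. By (17) and Lemma 4, $\epsilon\asymp\eta$, and every nonzero energy in use satisfies $a_m\asymp T\eta$. Assume that the theorem fails along a sequence $T\to\infty$. Pass to a subsequence on which the set of ranks in use is fixed and
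$$p_m\to\bar p_m,\qquad a_m/(T\eta)\to\beta_m,\qquad\epsilon/(N\eta)\to\theta>0.$$
Let $m^*$ be the largest rank with $\bar p_m>0$.

Write $S=TI+T\eta B$. For a nonzero rank $m$ in use, apply (H) to an $m\times N$ corner in (2), and substitute $U=\sqrt\eta\,V$. The factor outside the integral is of order $(T\eta/(1+a_m))^{mN}\asymp1$. Locally uniformly in $V$ and $B$, the exponent is
$$\big[\operatorname{tr}(V^*VB)-\tfrac12\operatorname{tr}(V^*V)^2+o(1)\big]\log T.$$
For bounded $B$, it is everywhere at most $(C'\|V\|^2-c\|V\|^4)\log T$, with $C'$ depending on the bound. Laplace's principle gives, locally uniformly in $B$,
$$\frac{\log L_{a_m\mathbf 1_m}(S)}{\log T}\to\frac12\sum_{k\le\min(m,N)}\lambda_k(B)_+^2,$$
where $\lambda_k(B)$ is the $k$th largest eigenvalue. Thus $\limsup\psi(S)/\log T\le\frac12\operatorname{tr}B_+^2$, with convergence to this value when $B_+$ has rank at most $m^*$.

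Take any rank $m$ and any sequence $t$ with $t/(T\eta)\to\beta$. Under $q=t\mathbf 1_m$, the matrix $B$ converges in mean square to $\beta\sum_{j\le m}g_jg_j^*$. The expected squared Frobenius norm of this limit is $\beta^2mN(m+N)$.

Expectations converge too. Indeed, Lemma 3 and $\psi(S)\ge\psi(0)\ge-C\log T$ give $|\psi(S)|\le C(1+\|B\|^2)\log T$. By (3),
$$\liminf\frac{J(t\mathbf 1_m)}{\log T}\ge mN\Big(\theta\beta-\frac12-\frac{(m+N)\beta^2}2\Big),$$
with convergence to the right side if $m\le m^*$. The maximum of the right side over $\beta$ is
$$G(m)=\frac{mN}2\Big(\frac{\theta^2}{m+N}-1\Big).$$
It follows that every rank $m\le m^*$ in use maximizes $G$ on $\{0,\dots,M\}$, with $\beta_m=\theta/(m+N)$ if $m\ge1$. Hence
$$\lim P/\eta=\sum_m\bar p_m\frac{m\theta}{m+N}\le\frac{M\theta}{M+N}.\tag{18}$$

The function $G$ is strictly concave. The difference $G(M)-G(M-1)$ has the sign of $\theta-\theta_*$, where $\theta_*^2=(M+N)(M+N-1)/N$. Note that $P_T/\eta=M\theta_*/(M+N)$.

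In part 1, $\bar p_M=1$. So $\theta\ge\theta_*$ and (18) is an equality. This contradicts $P\le(1-\vartheta)P_T$.

In part 2, (18) gives $\theta>\theta_*$, so $M$ is the only maximizer of $G$. Then $m^*=M$, and consequently every rank in use equals $M$. Thus $\mu$ is the spectral law of USTM, again a contradiction. ∎

### C. Remarks

1. Take $T=100$, $N=4$, and $u$ from (15). For $M=1$ and $P=2$, the second condition in (14) holds, with sides approximately $22.6$ and $21.5$. For $M=2$ and $P=15$, the sides are approximately $35.7$ and $33.7$. The condition persists at larger $P$, because $T(1-1/u)>M+N$. Formula (13) is therefore the capacity for all $P\ge2$ and all $P\ge15$, respectively.

2. The requirement $T>M+N$ in Theorem 2 is within one of the best possible. For $2M\le T<M+N$, USTM is strictly suboptimal at high SNR [6]. For $T>M+N$, the vanishing gap of [5] is in fact zero beyond a finite SNR.

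3. For any fixed $P>0$ and any antenna numbers, Theorem 3 makes USTM exactly optimal for all large $T$. It also refines the scale $T\approx P^{-2}$ of [8], [9] into a threshold for exact optimality, including the logarithmic factor and the constant.

## V. Conclusion

For long coherence blocks, the optimal noncoherent MIMO input at every SNR is a mixture of unitary space-time modulations with at most one energy per rank. It is on-off of rank one at very low SNR. It becomes a single full-rank modulation at an SNR of order $\sqrt{\log T/T}$, and the capacity is then given by (13). An explicit test establishes the same formula at moderate block lengths. Discreteness for short blocks, outside the range of that test, remains open, as does the smallest valid $T_0$.

## Appendix

### A. Proof of Lemma 1

The feasible laws form a weakly compact convex set. Along a weakly convergent sequence, the output densities converge pointwise, are uniformly bounded, and have bounded second moments. These conditions imply convergence of $h(Y)$ [16]. The term $h(Y|X)$ converges by uniform integrability. So an optimal input exists, and it may be taken isotropic [2].

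The output density is unique because $h(Y)$ is strictly concave in it, while $h(Y|X)$ is linear in the input law. The function $\mathsf C$ is concave, unbounded [5], and at most $N\log(1+P)$. It is therefore strictly increasing, and any supergradient $\gamma$ at $P$ obeys the stated bounds.

Mix an optimal input with a point mass of weight $t$ at $X$, and let $p_t$ be the output density. The mutual information $I_t$ of the mixture satisfies
$$(1-t)T\mathsf C(P)+tD(p(\cdot|X)\|p_t)\le I_t\le T\mathsf C(P)+\gamma t(\|X\|_F^2-TP).$$
Rearrange, divide by $t$, and let $t\to0$, using lower semicontinuity of divergence. This proves the inequality. Its two sides have equal means under any optimal input, so equality holds almost surely. ∎

### B. Proof of Lemma 2

Take $S$ diagonal, and put $R=(I-U^*U)^{-1}-I$. Given $q'$, the tilted density of $U$ is proportional to $\det(I-U^*U)^ne^{\operatorname{tr}ZS}$. For $n\ge3$, the integrations by parts below have no boundary terms. They are performed for each $q'$ and then averaged.

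Integrating by parts along the dilation of the $k$th column of $U$ gives $n\langle R_{kk}\rangle=s_kz_k+M$. Since $R_{kk}\ge Z_{kk}/(1-Z_{kk})$, Jensen's inequality gives
$$\frac{nz_k}{1-z_k}\le s_kz_k+M.$$
This implies $nz_k^2\le(s_k-n)z_k+M$ and $1-z_k\ge n/(s_k+T)$. Together with $z_k\le1$, these prove the first two claims.

Let $\mathcal D$ denote the derivative at $t=1$ along $U\to\sqrt t\,U$. Then $\mathcal DZ=Z$ and $\mathcal DR=R+R^2$. With $\rho=\operatorname{tr}R$, integration by parts gives
$$\langle h\xi\rangle=-\langle\mathcal Dh\rangle,\qquad\xi=\operatorname{tr}ZS-n\rho+MN.$$
The choices $h=1$, $h=\operatorname{tr}AZ$ and $h=\xi$ yield
$$\langle\xi\rangle=0,\qquad\operatorname{Cov}(\operatorname{tr}AZ,\xi)=-\operatorname{tr}A\hat Z,\qquad\langle\xi^2\rangle=MN+n\langle\operatorname{tr}R^2\rangle.$$
The choice $h=1+\rho$ yields
$$\langle(1+\rho)(n\rho-\operatorname{tr}ZS)\rangle=\langle MN(1+\rho)+\rho+\operatorname{tr}R^2\rangle.$$
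We have $\operatorname{tr}ZS\le s_1\operatorname{tr}R(I+R)^{-1}$, and every eigenvalue of $R$ is at most $\rho$. So the integrand on the left is at least $n\operatorname{tr}R^2-N(s_1-n)_+\rho$. Using $\rho^2\le N\operatorname{tr}R^2$, we obtain
$$(n-1)\langle\operatorname{tr}R^2\rangle\le MN+C(1+x)\langle\operatorname{tr}R^2\rangle^{1/2}.$$
Hence $\langle\xi^2\rangle\le C(1+x^2/T)$. Cauchy–Schwarz applied to the covariance proves the last claim. ∎

### C. Proof of Lemma 3

Use (H), the bound $\operatorname{tr}ZS\le s_1\operatorname{tr}U^*U$, and $\log(1-w)\le-w-w^2/2$. They give
$$\log L_{q'}(S)\le C\log T+N\max_{0\le w\le1}\big[(s_1-n)w-nw^2/2\big]\le C\log T+C\chi(x).$$

For the lower bound, take $S$ diagonal and $w=\omega(x)/2$. The event $|U_{11}|^2\ge w$ has probability $(1-w)^{T-1}\ge e^{-T(w+w^2)}$. On this event $\operatorname{tr}ZS\ge ws_1(1-1/\sigma_1')$. The hypotheses give $s_1/\sigma_1'\le x/4$, and we also have $Tw\le x/2$. Thus
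$$\log\mathrm E_U\,e^{\operatorname{tr}ZS}\ge wx/4=\chi(x)/8.$$
The prefactor in (2) is at least $(\sigma_1')^{-MN}$. ∎

### D. Proof of Lemma 7

Write $F_j=\mathrm E\,g_j^*(I-\hat Z)g_j$, so that $\partial J/\partial q_j=F_j-\gamma-N/\sigma_j$. Take a maximizer and replace $q_r$ by any $t\ge q_r$. Let $w$ be a unit vector orthogonal to $g_1,\dots,g_{r-1}$ and depending only on them. By Lemma 2 and Cauchy–Schwarz,
$$F_r\ge n\,\mathrm E\frac{|w^*g_r|^2}{T+w^*Sw}\ge\frac{c_3T}{T+t}.$$
The last step holds because $w^*Sw$ involves only $S_0$ and the terms $j\ge r$ of (1), whose coefficients are at most $1+t$.

Set $\gamma_0=c_3/6$. If $q_r\le T$, raising it to $2T$ would increase $J$ by at least $c_3T/6-N\log(1+2T)>0$. So $q_r>T$. Stationarity then gives $\gamma\ge(c_3T/2-N)/\sigma_r$, that is, $\sigma_r\ge cT/\gamma$. In particular this holds on the support of $\mu$.

To prove (6), fix $q'$ in that support and take $S$ diagonal. Let $V$ be a Haar $T\times N$ isometry with top block $U$, and put $\sigma_j'=1$ for $j>M$. The tilted law has weight $e^{-\mathcal E}$, where
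$$\mathcal E=\operatorname{tr}S(I-Z)=\sum_{j,k}s_k|V_{jk}|^2/\sigma_j'.$$
Let $\mathcal E_0$ be the part of this sum with $j>r$ and $k\le r$. Then
$$0\le\mathcal E-\mathcal E_0\le\beta:=\operatorname{tr}S/\sigma_r'+\sum_{k>r}s_k.$$
By (H), the $(T-r)\times r$ block in $\mathcal E_0$ is uniform on the operator norm ball. Scaling it by $1/\sqrt2$ gives $\mathrm Ee^{-\mathcal E_0/2}\le2^{rT}\mathrm Ee^{-\mathcal E_0}$. So the tilted mean of $e^{\mathcal E/2}$ is at most $2^{rT}e^\beta$. By Jensen's inequality, the tilted mean of $\mathcal E$ is at most $2rT+2\beta$. Averaging over $q'$ proves (6).

Finally, $\sum_{k>r}s_k\le\operatorname{tr}S_0$ by Weyl's inequality. At a maximizer, therefore,
$$\gamma\sigma_1\le\sigma_1F_1\le\mathrm E\operatorname{tr}S(I-\hat Z)\le CT+C\gamma\sigma_1/T.$$
This gives $\sigma_1\le CT/\gamma$. Averaging over $\mu$ gives $TP\asymp T/\gamma$. ∎

## References

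[1] S. G. Srinivasan and M. K. Varanasi, "Optimal constellations for the low SNR noncoherent MIMO block Rayleigh fading channel," arXiv:0706.3710.

[2] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inform. Theory*, vol. 45, 1999.

[3] B. M. Hochwald and T. L. Marzetta, "Unitary space-time modulation for multiple-antenna communications in Rayleigh flat fading," *IEEE Trans. Inform. Theory*, vol. 46, 2000.

[4] B. Hassibi and T. L. Marzetta, "Multiple-antennas and isotropically random unitary inputs: The received signal density in closed form," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[5] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[6] W. Yang, G. Durisi and E. Riegler, "On the capacity of large-MIMO block-fading channels," arXiv:1202.0168.

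[7] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[8] L. Zheng, D. N. C. Tse and M. Médard, "Channel coherence in the low SNR regime," *IEEE Trans. Inform. Theory*, vol. 53, 2007.

[9] S. Ray, M. Médard and L. Zheng, "On non-coherent MIMO channels in the wideband regime: Capacity and reliability," *IEEE Trans. Inform. Theory*, vol. 53, 2007.

[10] I. C. Abou-Faycal, M. D. Trott and S. Shamai, "The capacity of discrete-time memoryless Rayleigh-fading channels," *IEEE Trans. Inform. Theory*, vol. 47, 2001.

[11] M. Chowdhury and A. Goldsmith, "Capacity of block Rayleigh fading channels without CSI," *Proc. IEEE ISIT*, 2016.

[12] T. H. Chan, S. Hranilovic and F. R. Kschischang, "Capacity-achieving probability measure for conditionally Gaussian channels with bounded inputs," *IEEE Trans. Inform. Theory*, vol. 51, 2005.

[13] J. Sommerfeld, I. Bjelaković and H. Boche, "On the boundedness of the support of optimal input measures for Rayleigh fading channels," arXiv:0801.2034.

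[14] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inform. Theory*, vol. 49, 2003.

[15] B. Collins, "Product of random projections, Jacobi ensembles and universality problems arising from free probability," *Probab. Theory Related Fields*, vol. 133, 2005.

[16] M. Godavarti and A. Hero, "Convergence of differential entropies," *IEEE Trans. Inform. Theory*, vol. 50, 2004.

[17] R. A. Horn and C. R. Johnson, *Matrix Analysis*, Cambridge University Press, 1985.

[18] A. M. Tulino and S. Verdú, *Random Matrix Theory and Wireless Communications*, Now Publishers, 2004.
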